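\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ld}{\underline d}
\newcommand{\ud}{\overline d}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}

\title[Equality in Kneser's density theorem]{An inverse theorem for lower density: equality and near equality in Kneser's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kneser proved in 1953 that, apart from congruence obstructions, $\ld(A+B)\geq \ld(A)+\ld(B)$ for sets of nonnegative integers, where $\ld$ is lower asymptotic density. We determine all cases of equality with $\ld(A),\ld(B)>0$ and $\ld(A)+\ld(B)<1$ in which one of the sets meets every residue class, and we show that the classification is stable. Ackelsberg and Richter recently treated the case where $A$ and $B$ have natural densities. Without that assumption a new family appears, modeled on intervals of $\R$. The proof combines Mann's theorem with inverse theorems of Kneser and Griesmer for locally compact abelian groups.
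\end{abstract}

\maketitle

\section{Introduction}

\subsection{Small sumsets in the integers}
For $S\subseteq\N=\{0,1,2,\dots\}$ write $S(n):=|S\cap[1,n]|$. The lower and upper densities $\ld(S)$ and $\ud(S)$ are the lower and upper limits of $S(n)/n$. When they agree, their value $d(S)$ is the natural density. The basic theorem on densities of sumsets is due to Kneser.

\begin{proposition}[\cite{Kneser53}; see also \cite{HR}]\label{K53}
If $A$, $B\subseteq \N$ are nonempty and $\ld(A+B)<\ld(A)+\ld(B)$, then for some $q\geq1$ the set $A+B$ contains all large elements of every residue class modulo $q$ that it meets.
\end{proposition}

The usual way to exclude the periodic alternative is to assume that $A$ \emph{meets every residue class}, to every modulus. Then
\begin{equation}\label{kneser}
\ld(A+B)\geq\min\{1,\ \ld(A)+\ld(B)\}.
\end{equation}
We ask when equality holds in (\ref{kneser}).

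The analogous question for Haar measure on a compact abelian group was answered by Kneser \cite{Kneser56} for connected groups and by Griesmer \cite{G14} in general. In the integers, Erd\H os and Graham \cite{EG} asked for the pairs with $d(A+B)=d(A)+d(B)$. Ackelsberg and Richter \cite[Theorem 1.4]{AR} found these pairs when one set meets every residue class. Their theorem needs the density of $A+B$ only along a sequence, but it assumes that $A$ and $B$ have natural densities. Kneser's theorem makes no such assumption, and sets with a given lower density may behave quite differently at different scales.

\subsection{New results}
Let $\alpha=\ld(A)$ and $\beta=\ld(B)$. A \emph{frame} for $(A,B)$ is a triple of integers $(q,r,r')$ with $0\leq r,r'<q$ and $B\subseteq r'+q\N$. Given a frame, put
\[
A_0:=\{n: qn+r\in A\},\quad B_0:=\{n:qn+r'\in B\},\quad \alpha_0:=q\alpha-(q-1),\quad \beta_0:=q\beta .
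\]
Then $\ld(A_0)\geq\alpha_0$ and $\ld(B_0)=\beta_0$. The frame $(1,0,0)$ gives back $A$, $B$, $\alpha$ and $\beta$. Intervals in $\T=\R/\Z$ are always closed.

\begin{theorem}\label{main}
Let $A$, $B\subseteq\N$ have lower densities $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $A$ meet every residue class. Then $\ld(A+B)=\alpha+\beta$ if and only if one of the following holds for some frame.
\begin{enumerate}
\item[(K)] $\alpha_0>0$, and there are an irrational $\theta\in\T$ and intervals $I$, $J\subseteq\T$ of lengths $\alpha_0$, $\beta_0$ with $\theta A_0\subseteq I$ and $\theta B_0\subseteq J$.
\smallskip
\item[(R)] $\alpha_0>0$, and for every $\eps>0$ there are arbitrarily large $M$ with
\[
A_0\cap[(\alpha_0+\eps)M,(1-\eps)M]=B_0\cap[(\beta_0+\eps)M,(1-\eps)M]=\varnothing .
\]
\item[(N)] $\alpha_0=0$ and $\ld(A_0+B_0)=\ld(B_0)$.
\end{enumerate}
\end{theorem}

The same description holds approximately when equality almost holds.

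\begin{theorem}\label{stable}
For every $\eps>0$ there is an $\eta>0$ with the following property. Suppose that $A$ meets every residue class, that $\alpha,\beta\geq\eps$ and $\alpha+\beta\leq1-\eps$, and that $\ld(A+B)\leq\alpha+\beta+\eta$. Then for some frame there are infinitely many $M$ satisfying one of the following.
\begin{enumerate}
\item[(S.1)] For some $\theta\in\T$ and some intervals $I$, $J\subseteq\T$, the sets $\{n\leq M:\theta n\in I\}$ and $\{n\leq M:\theta n\in J\}$ contain $A_0\cap[0,M]$ and $B_0\cap[0,M]$, and have at most $(\alpha_0+\eps)M$ and $(\beta_0+\eps)M$ elements, respectively.
\smallskip
\item[(S.2)] $|\alpha_0|\leq\eps$, $A_0(M)\leq\eps M$, and $(A_0+B_0)(M)\leq(\beta_0+\eps)M$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) The labels stand for ``Kneser,'' ``real,'' and ``null.'' In (K) and (R) the sets that contain $A_0$ and $B_0$ are as small as the lower densities permit. So $A_0$ and $B_0$ almost fill them, and $A$ almost fills the other classes modulo $q$. In (K) this happens at all large scales, and in (R) at the scales $M$.

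(ii) Conclusion (R) cannot occur when $d(A)$ exists (Corollary \ref{exists}). The remaining conclusions correspond to the two cases in \cite{AR}. Our proof does not use that paper.

(iii) Conclusion (N) requires $\alpha=1-1/q$. It corresponds to the case of \cite[Theorem 1.3]{G14} in which one of the two impure pieces is null. See Corollary \ref{null}.

(iv) We do not treat pairs in which neither set meets every residue class; see \S\ref{last}.
\end{remarks}

The proof has three steps. Proposition \ref{gap} bounds $A+B$ from below on every interval that starts at an element of $B$ and ends at a gap of $A+B$. Next we model the sets, at a scale $N$ where equality holds, by functions on $[0,1]\times K$ with $K$ a compact group. Proposition \ref{gap} then restricts the sign of a continuous function $E$ on $[0,1]$. If $E$ is not identically zero, its excursions are extremal for the Brunn--Minkowski inequality in $\R\times K$, which gives (R). If $E\equiv0$, we apply Griesmer's theorem in the fibers. The lemmas are in \S\ref{lemmas} and the main argument is in \S\ref{argument}.

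\subsection{Context}
Inverse theorems for other notions of density include Jin's for upper asymptotic density \cite{Jin} and those of Bj\"orklund and Fish for amenable groups \cite{BF}. Stability theorems in compact abelian groups are due to Tao \cite{Tao} and Griesmer \cite{G19}.

Several of our tools come from earlier work. Lemma \ref{mann51} is a variant of an inequality of Mann \cite{Mann51}. The proof of Proposition \ref{gap} applies Kemperman's transform \cite{Kemperman} to an extremal pair, in the spirit of Hamidoune's isoperimetric method \cite{Hamidoune}. The construction in \S\ref{model} is a form of the Kronecker factor of an ultraproduct, as in \cite{Szegedy,G19}. Nonstandard methods were applied to such inverse problems by Jin \cite{Jin}.

\section{Terminology, notation, and background}

\subsection{General conventions}
Haar measure is written $m$, and is normalized on compact groups. All our locally compact groups are metrizable and abelian. For $\theta\in\T$, $\|\theta\|$ is the distance to $0$. We use a countably saturated nonstandard extension, with standard part map $\st$. In that setting $x=o(N)$ means that $x/N$ is infinitesimal.

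The \emph{support} of a nonnegative measurable function on a group is the set where it is positive, which is defined up to a null set. Before adding or subtracting two supports $X$ and $Y$, we replace each by its points of density one with respect to a suitable sequence of symmetric neighborhoods of $0$ (cf.~\cite[\S5]{G14}). This removes null sets, and it ensures that $X+Y$ is the open set $\{1_X*1_Y>0\}$, and similarly for $X-Y$. It also ensures that an open set which meets $X$ does so in positive measure.

We use twice the following fact, which is proved by mollifying.
\begin{equation}\label{mono}
\parbox{.85\textwidth}{If $\phi$ is bounded and measurable on an interval, and $\phi(x+s_n)\geq\phi(x)$ almost everywhere for some $s_n\downarrow0$, then $\phi$ agrees almost everywhere with a nondecreasing function.}
\end{equation}

\subsection{Results used}

\begin{proposition}[Mann \cite{Mann42}; see \cite{HR}]\label{mann}
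Let $0\in X\cap Y$, where $X,Y\subseteq\N$, and let $0<\sigma\leq1$. If $X(n)+Y(n)\geq\sigma n$ for $1\leq n\leq L$, then $(X+Y)(L)\geq\sigma L$.
\end{proposition}

In the next two propositions $K$ is a compact abelian group, and $X$, $Y$ have finite positive measure and measurable sumset.

\begin{proposition}[Kneser \cite{Kneser56}; see {\cite[\S\S1, 7]{G14}}]\label{K56}
\textup{(a)} If $X,Y\subseteq K$ and $m(X+Y)<m(X)+m(Y)$, then the stabilizer $H$ of $X+Y$ is open, and $m(X+Y)=m(X+H)+m(Y+H)-m(H)$.

\textup{(b)} If $X,Y\subseteq\R\times K$, then $m(X+Y)\geq m(X)+m(Y)$. If equality holds, there is an open subgroup $H\leqslant K$ such that each of $X$, $Y$ is, up to a null set, the product of an interval and a coset of $H$.
\end{proposition}

By (a), if $Y$ meets every coset of every open subgroup of $K$, then
\begin{equation}\label{noobs}
m(X+Y)\geq\min\{1,\ m(X)+m(Y)\}.
\end{equation}

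\begin{proposition}[Griesmer {\cite[Theorem 1.3]{G14}}]\label{gr}
If $X,Y\subseteq K$ and $m(X+Y)=m(X)+m(Y)$, then one of the following holds.
\begin{enumerate}
\item[(a)] For some open subgroup $H$, both $X$ and $Y$ are unions of $H$-cosets up to null sets.
\item[(b)] There are measurable $X'\supseteq X$ and $Y'\supseteq Y$ with $m(X')+m(Y')>m(X)+m(Y)$ such that $X'+Y'$ has inner measure $m(X+Y)$.
\item[(c)] There are an open subgroup $H$, a continuous surjective homomorphism $\chi:H\to\T$, and intervals $I$, $J$ such that $X$ and $Y$ are conull subsets of translates of $\chi^{-1}(I)$ and $\chi^{-1}(J)$.
\item[(d)] There are an open subgroup $H$ and partitions $X=X_1\cup X_0$, $Y=Y_1\cup Y_0$, with $X_1\cup Y_1\neq\varnothing$, such that $X_1$, $Y_1$ are conull in $X_1+H$, $Y_1+H$, the sets $X_0$, $Y_0$ are the nonempty intersections of $X$, $Y$ with single cosets of $H$, and $m(X_0+Y_0)=m(X_0)+m(Y_0)$.
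\end{enumerate}
\end{proposition}

For supports $X$ and $Y$, each of (a) and (b) implies that $X+Y$ is a union of cosets of an open subgroup, up to a null set. For (b) this follows from Proposition \ref{K56}(a), which also holds with inner measure.

\section{Consequences of Theorem \ref{main}}

In this section $A$ and $B$ satisfy the hypotheses of Theorem \ref{main}, and $\ld(A+B)=\alpha+\beta$. The first corollary says that equality often forces the natural densities to exist.

\begin{corollary}\label{exists}
Conclusion \textup{(R)} implies $\ud(A)=1$. If $\ud(A)<1$ and $1/(1-\alpha)$ is not an integer, then \textup{(K)} holds and $A$, $B$, $A+B$ all have natural densities.
\end{corollary}

\begin{proof}
In (R), the bound $A(n)\geq\alpha n-o(n)$ at $n=q(1-\eps)M$ forces $A$ to contain all but $O(q\eps M)$ of the integers up to $q\alpha_0M$. So $\ud(A)=1$. Under the second hypothesis only (K) remains. Equidistribution of $\theta n$ then gives $\ud(A)\leq\alpha$, $\ud(B)\leq\beta$ and $\ud(A+B)\leq\alpha+\beta$.
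\end{proof}

\begin{corollary}\label{null}
In conclusion \textup{(N)} there is a sequence $M_s\to\infty$ such that $(B_0\triangle(B_0+1))(M_s)=o(M_s)$.
\end{corollary}

\begin{proof}
Choose $M_s$ with $(A_0+B_0)(M_s)/M_s\to\beta_0$. For each $n\in A_0$, the set $n+B_0$ fills all but $o(M_s)$ of $(A_0+B_0)\cap[0,M_s]$. So $B_0$ is asymptotically invariant along $M_s$ under $A_0-A_0$. This set generates $\Z$, because $A_0$ meets every residue class.
\end{proof}

\section{Examples}

Each conclusion of Theorem \ref{main} can occur without the other two. Fix integers $N_s$ with $N_{s+1}\geq N_s^3$ and $N_1$ large.

\subsection{Pairs arising from $\T$}
Let $\theta$ be irrational, $A=\{n:\theta n\in[0,\frac15]\}$ and $B=\{n:\theta n\in[0,\frac14]\}$. This pair satisfies (K).

\subsection{Pairs arising from $\R$}
Let $A=\N\setminus\bigcup_s(N_s/5,N_s]$ and $B=\N\setminus\bigcup_s(N_s/4,N_s]$. The lower densities are $\frac15$ and $\frac14$, and (R) holds with $q=1$ and $M=N_s$.

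\subsection{A null pair}
Let $B_0=\N\setminus\bigcup_s(N_s/4,N_s]$. Let $A_0$ consist of one element of each interval $(N_{s-1},\sqrt{N_s}]$, chosen so that $A_0$ meets every residue class. Then $\ld(A_0+B_0)=\frac14$. The sets $A=2A_0\cup(2\N+1)$ and $B=2B_0$ satisfy (N) with $q=2$.

\section{Lemmas}\label{lemmas}

\subsection{From an element to a gap}

\begin{lemma}\label{mann51}
Let $0<\sigma<1$ and $k\in\N$. Suppose that $A'\subseteq\N$ contains $[0,k]\cap\N$, and that $A'(n)\geq\sigma n+1$ for $n>k$. If $0\in Y\subseteq\N$ and $L\in\N\setminus(A'+Y)$, then
\[
|(A'+Y)\cap[0,L]|\geq|Y\cap[0,L]|+\sigma L .
\]
\end{lemma}

\begin{proof}
The greatest convex minorant of $n\mapsto|Y\cap[0,n)|$ on $[0,L+1]$ divides $[0,L]\cap\N$ into consecutive intervals $I_1,\dots,I_t$. The densities $\beta_i$ of $Y$ on $I_i$ are nondecreasing, and $Y$ has density at least $\beta_i$ on every initial segment of $I_i$. We have $\beta_1>0$ because $0\in Y$. Hence each $I_i$ begins with an element $y_i\in Y$.

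Put $\sigma_i=\min\{1,\sigma+\beta_i\}$. For $1\leq n<|I_i|$ we have $|Y\cap(y_i,y_i+n]|\geq\beta_in-1$, so $A'(n)+|Y\cap(y_i,y_i+n]|\geq\sigma_in$. By Proposition \ref{mann}, $|(A'+Y)\cap I_i|\geq\sigma_i|I_i|$. Since $L\notin A'+Y$, we have $\sigma_t<1$. So $\sigma_i=\sigma+\beta_i$ for all $i$, and we sum over $i$.
\end{proof}

\begin{proposition}\label{gap}
Let $A$ meet every residue class, and let $\alpha=\ld(A)>0$. For every $\eps>0$ there is a constant $C$ such that
\[
|Y|+|Z|\leq(1-\alpha+\eps)L+C
\]
whenever $L\in\N$, $Y,Z\subseteq[0,L]\cap\N$, $0\in Y\cap Z$, and $L\notin A+Y+Z$.
\end{proposition}

\begin{proof}
Translating $A$ changes only $C$, so assume $0\in A$. Assume also that $\eps<\alpha$. Call a triple $(L,Y,Z)$ as in the statement \emph{admissible}. If the proposition fails, then for arbitrarily large $N$ there is an admissible triple with $L=N$ and $|Y|+|Z|>(1-\alpha+\eps)N$. Asymptotic notation in this proof refers to such $N\to\infty$. Among the admissible triples with $L\leq N$, choose one that maximizes
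\[
\Phi:=|Y|+|Z|-\Bigl(1-\alpha+\frac\eps2\Bigr)L+\frac{\eps|Y|^2}{8N}.
\]
Then $\Phi\geq\eps N/2$, so for large $N$
\begin{equation}\label{violate}
|Y|+|Z|\geq\Bigl(1-\alpha+\frac\eps2\Bigr)L+\frac{\eps N}4 .
\end{equation}
Both $Y$ and $Z$ avoid $L-A$. Hence, uniformly in $0\leq s\leq L$, each has at most $(1-\alpha)s+o(N)$ elements in $[L-s,L]$. In particular $|Y|,|Z|\geq\eps N/4-o(N)$.

\smallskip
\noindent\emph{Step 1: $Y$ and $Z$ are dense near $0$.}
For $y\in Y$ the triple
\[
\bigl(L-y,\ (Y-y)\cap[0,L-y],\ Z\cap[0,L-y]\bigr)
\]
is admissible. We call this operation \emph{restarting} $Y$ at $y$, and we may likewise restart $Z$ at any $z\in Z$. Removing $p$ elements from $Y$ lowers $\Phi$ by at most $(1+\eps/4)p+O(1)$. Maximality therefore gives
\begin{align*}
(1+\tfrac\eps4)|Y\cap[0,y)|+(1-\alpha)y&\geq(1-\alpha+\tfrac\eps2)y-o(N),\\
|Z\cap[0,z)|+(1+\tfrac\eps4)(1-\alpha)z&\geq(1-\alpha+\tfrac\eps2)z-o(N).
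\end{align*}
Apply these to the first elements beyond $s$, or use the bound on $|Y|$ and $|Z|$ if there are none. We find that uniformly in $0\leq s\leq N$,
\begin{equation}\label{start}
|Y\cap[0,s]|,\ |Z\cap[0,s]|\geq\eps s/4-o(N).
\end{equation}

\noindent\emph{Step 2: $Y$ is almost periodic.}
Choose $s=o(N)$ with $s\to\infty$ so that both quantities in (\ref{start}) are at least $\eps s/5$. Consider the translates of $(Y\cap[0,s])\times(Z\cap[0,s])$ by $(i,i)$, for $0\leq i\leq T:=\lceil50/\eps^2\rceil$. They lie in $[0,s+T]^2$, so two of them meet. Thus for some $1\leq t\leq T$, both $Y\cap(Y-t)$ and $Z\cap(Z-t)$ have an element in $[0,s]$.

The sumsets of the two pairs
\[
\bigl(Y\cap(Y-t),\ Z\cup(Z+t)\bigr)\quad\text{and}\quad\bigl(Y\cup(Y+t),\ Z\cap(Z-t)\bigr)
\]
lie in $Y+Z$. Restarting at the least elements turns each pair into an admissible triple, and changes $\Phi$ by $o(N)$. Let $u=|Y\setminus(Y-t)|$. The first components of the two pairs have sizes $|Y|\mp u$, and the sizes of the second components average to $|Z|$. So the average of the two new values of $\Phi$ is $\Phi+\eps u^2/(8N)-o(N)$. By maximality, $u=o(N)$.

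\smallskip
\noindent\emph{Step 3: conclusion.}
Let $\sigma=\alpha-\eps/4$. Fix $k$ with $A(n)\geq\sigma n+1$ for $n>k$, and put $A'=A\cup\{0,\dots,k\}$. Each $j\leq k$ is congruent modulo $t$ to an element $n$ of $A$, of size bounded independently of $N$. By Step 2, $j+Y$ and $n+Y$ differ in $o(N)$ elements. Hence $|(A'+Y)\setminus(A+Y)|=o(N)$.

The set $L-Z$ avoids $A+Y$. So by (\ref{start}) there is a $z\in Z$ with $z=o(N)$ and $L-z\notin A'+Y$. Lemma \ref{mann51} now gives
\[
L+1-|Z|\geq|(A+Y)\cap[0,L]|\geq|Y|+\sigma L-o(N),
\]
which contradicts (\ref{violate}).
\end{proof}

\subsection{The model}\label{model}
To prove both theorems at once, we work with internal sets. Until the end of \S\ref{zero}, $A,B\subseteq{}^*\N$ are internal, $D=A+B$, and $N\in{}^*\N$ is unbounded. The numbers $\alpha,\beta>0$ are standard, $\gamma:=1-\alpha-\beta>0$, and the following hypotheses hold.
\begin{enumerate}
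\item[(H1)] Every residue class with standard modulus contains an element $n=o(N)$ of $A$. If it meets $B$, it also contains an element $n=o(N)$ of $B$.
\item[(H2)] For $n\leq N$ we have $A(n)\geq\alpha n-o(N)$, $B(n)\geq\beta n-o(N)$ and $D(n)\geq(\alpha+\beta)n-o(N)$. Moreover $D(N)=(\alpha+\beta)N+o(N)$.
\item[(H3)] If $y\in B$, $w\notin D$ and $y\leq w\leq N$, then
\[
|D\cap[y,w]|-|B\cap[y,w]|\geq\alpha(w-y)-o(N).
\]
\end{enumerate}

Let $\Xi={}^*\T/\{\theta:\|\theta\|=o(1/N)\}$. For $\theta\in\Xi$ and $n=O(N)$, the point $\st(\theta n)\in\T$ is well defined. The group $\Xi$ has torsion subgroup $\mathbb Q/\Z$. It also contains the divisible subgroup $\R/N$, which therefore has a complement containing $\mathbb Q/\Z$.

By the large sieve inequality, for each standard $\eps>0$ the frequencies $\theta$ with $|\sum_{n\in A\cap[0,N]}e^{2\pi i\theta n}|\geq\eps N$ lie within $1/N$ of finitely many points. So the complement has a countable subgroup $\Lambda\supseteq\mathbb Q/\Z$ such that this sum is $o(N)$ whenever $\theta\notin\R/N\oplus\Lambda$.

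Let $K$ be the compact dual group of $\Lambda$. For $n=O(N)$, define $\iota(n)\in K$ by $\iota(n)(\theta)=\st(\theta n)$, and put
\[
\pi(n):=(\st(n/N),\iota(n))\in\R\times K.
\]
The open subgroups of $K$ are the annihilators $K_q$ of $\frac1q\Z/\Z$, and $\iota(n)\in K_q$ if and only if $q\mid n$. We call the cosets of $K_q$ \emph{classes modulo $q$}. A set or function on $K$ is \emph{periodic} if, almost everywhere, it depends only on the class modulo some $q$.

Let $\lambda$ be the Loeb measure of counting measure divided by $N$. Since $N\|\theta\|$ is unbounded for nonzero $\theta\in\Lambda$, Weyl's criterion shows that $\pi$ carries $\lambda$ to Haar measure on $\R\times K$. Define
\[
f,\ g,\ h:\R\times K\to[0,1]
\]
to be the densities of the images under $\pi$ of $\lambda$ restricted to $A\cap[0,N]$, $B\cap[0,N]$ and $[0,N]\setminus D$. Let $\hat A$ be the closure of $\{\iota(n):n\in A,\ n=o(N)\}$, and define $\hat B$ in the same way. By (H1), $\hat A$ meets every class. We call $x\in[0,1]$ a \emph{position}, and write $f_x=f(x,\cdot)$, and so on.

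\begin{lemma}\label{props}
The model has the following properties.
\begin{enumerate}
\item[(M1)] $\iint f(u)g(v)h(u+v)\,du\,dv=0$.
\item[(M2)] If $n\in A\cap[0,N]$, then $g(v)+h(v+\pi(n))\leq1$ for almost every $v$. Consequently, for almost every position $z$ and all $\kappa\in\hat A$, we have $g_z+h_z(\cdot+\kappa)\leq1$ almost everywhere. The same holds with $B$, $f$, $\hat B$ in place of $A$, $g$, $\hat A$.
\item[(M3)] If $U$ is a neighborhood of $\hat A$, then $f_x$ vanishes off $U$ for almost every sufficiently small $x$. The same holds for $\hat B$ and $g_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (M1), fix a standard $\eps>0$. Choose $\phi$ with $\|f-\phi\|_1<\eps$ which is a finite sum of products of a function in $C_c(\R)$ and a character of $K$. Let $\tilde\phi$ be its natural internal lift to ${}^*\Z$.

Every exponential sum of $1_{A\cap[0,N]}-\tilde\phi$ is at most $\eps N+o(N)$ in absolute value. For frequencies in $\R/N\oplus\Lambda$ this holds because the exponential factors through $\pi$. For the other frequencies, both functions have exponential sum $o(N)$.

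There is no solution of $n+n'=n''$ with $n\in A$, $n'\in B$ and $n''\in[0,N]\setminus D$. So by Parseval's identity, the sum of $\tilde\phi(n''-n')$ over such $n'$, $n''$ with $n'\leq N$ is at most $\eps N^2+o(N^2)$ in absolute value. After division by $N^2$, this sum has standard part $\iint\phi(w-v)g(v)h(w)\,dv\,dw$. Letting $\eps\to0$ gives (M1).

The first assertion of (M2) holds because $n+B\subseteq D$ and $\lambda$ is translation invariant. The second follows by using a countable dense subset of $\hat A$ and the continuity of translation in $L^1(K)$.

If (M3) fails for an open $U$, there are $n_j\in A$ with $n_j\leq N/j$ and $\iota(n_j)\notin U$. By saturation, some limit point of the $\iota(n_j)$ equals $\iota(n)$ for an $n\in A$ with $n=o(N)$. This contradicts $\hat A\subseteq U$.
\end{proof}

Let $a(x)$, $b(x)$, $c(x)$ be the integrals of $f_x$, $g_x$, $h_x$ over $K$. By (H2), for $0\leq t\leq1$,
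\begin{equation}\label{front}
\int_0^ta\geq\alpha t,\qquad\int_0^tb\geq\beta t,\qquad\int_t^1c\geq\gamma(1-t),\qquad\int_0^1c=\gamma .
\end{equation}
Define
\[
E(t):=\int_0^t\bigl(1-\alpha-b(s)-c(s)\bigr)\,ds .
\]
Let $\mathcal Y$ and $\mathcal W$ be the closed supports in $[0,1]$ of the measures $b\,ds$ and $c\,ds$. By (H3), $E(y)\leq E(w)$ whenever $y\in\mathcal Y$, $w\in\mathcal W$ and $y\leq w$. By (\ref{front}), $0\in\mathcal Y$, $1\in\mathcal W$, and $E(1)=\beta-\int_0^1b\leq0=E(0)$. Hence
\begin{equation}\label{signs}
E(1)=0,\qquad\int_0^1b=\beta,\qquad E\leq0\text{ on }\mathcal Y,\qquad E\geq0\text{ on }\mathcal W .
\end{equation}

Finally, fix a weak$^*$ limit $f^0$ of the averages $s^{-1}\int_0^sf_x\,dx$ along some sequence $s\to0$. Then $\int f^0\geq\alpha$. By (M1), for almost every $x$ the integral $\iint f_x(k)g_z(k')h_{z+x}(k+k')\,dk\,dk'$ vanishes for almost every $z$. Since translation is continuous in $L^1(\R\times K)$, we may average over $x$ and pass to the limit. This gives
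\begin{equation}\label{f0}
\iint f^0(k)g_z(k')h_z(k+k')\,dk\,dk'=0\quad\text{for almost every }z.
\end{equation}

\subsection{Balanced positions}
Call a position $z$ \emph{balanced} if $b(z)+c(z)=1-\alpha$. Call it \emph{mixed} if $b(z)>0$ and $c(z)>0$.

\begin{lemma}\label{mixed}
For almost every balanced mixed position $z$ we have $\int f^0=\alpha$, and there is a $q$ with $\alpha\geq1-1/q$ and the following properties. Each of $g_z$ and $h_z$ is supported in one class modulo $q$, and has positive integral over every subclass of that class. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $\alpha=1-1/q$.
\item[(ii)] There are a class $p$ modulo $q$, a character $\chi:K\to\T$ of infinite order, and an interval $I$ of length $q\alpha-q+1\in(0,1)$ such that
\[
X_*:=\{k\in K:k\notin p\text{ or }\chi(k)\in I\}
\]
satisfies $f^0=1_{X_*}$ almost everywhere and $\hat A\subseteq X_*$.
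\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=b(z)$ and $\rho=1-h_z$, so that $\int\rho=\alpha+b<1$. Let $X$ and $Y$ be the supports of $f^0$ and $g_z$. By (\ref{f0}), $\rho=1$ almost everywhere on $\Sigma:=X+Y$. Since $\hat A$ meets every class, (M2) shows that for every modulus,
\begin{equation}\label{spread}
\text{the mean of $\rho$ on any class is at least the mean of $g_z$ on any class.}
\end{equation}
In particular, there is no class on which $g_z=1$ almost everywhere.

\smallskip
\noindent\emph{Case 1. $\Sigma$ is periodic.}
Let $q$ be its least period. Let $P$, $Q$ and $S=P+Q$ be the sets of classes modulo $q$ that meet $X$, $Y$ and $\Sigma$. Then $|S|<q$ and $|P|\geq q\int f^0\geq q\alpha$. Proposition \ref{K56}(a) in $\Z/q\Z$ gives $|S|\geq|P|+|Q|-1$. On some class $g_z$ has mean at least $qb/|Q|$, so (\ref{spread}) gives
\[
q(\alpha+b)\geq|S|+(q-|S|)\frac{qb}{|Q|}\geq q\alpha+|Q|-1+\frac{qb}{|Q|}.
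\]
If $|Q|\geq2$, this implies $qb\geq|Q|$. Then $g_z=1$ on a class, which is impossible. So $|Q|=1$ and equality holds throughout. Thus $|P|=|S|=q-1=q\alpha$ and $\int f^0=\alpha$.

On the one class outside $S$, the function $\rho$ has mean $qb$, which is also the mean of $g_z$ on its own class. Apply (\ref{spread}) to multiples of $q$. It shows that both functions have mean $qb$ on every subclass of their respective classes. Since $0<qb<1$, the lemma holds with (i).

\smallskip
\noindent\emph{Case 2. $\Sigma$ is not periodic.}
By Proposition \ref{K56}(a),
\[
\alpha+b\geq m(\Sigma)\geq m(X)+m(Y)\geq\alpha+b.
\]
So $f^0=1_X$, $g_z=1_Y$, $\rho=1_\Sigma$, and $m(X)=\alpha$. By (\ref{spread}), $\Sigma$ meets every class, and $Y$ is not conull in any class.

Apply Proposition \ref{gr}. Alternatives (a) and (b) are excluded because $\Sigma$ is not periodic. In alternative (c) we have $H=K$, because $\Sigma$ meets every class. In alternative (d) we have $Y_1=\varnothing$. Then $Y$ lies in one coset of a proper open subgroup $H$, and $X$ meets every coset of $H$, so $X$ is conull in all cosets but one. Also $m(X_0)>0$. The sumset $X_0+Y$ is not periodic and meets every subclass of its class, so we may repeat the argument for $(X_0,Y)$ inside $H$.

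Since $m(Y)>0$, this process ends with alternative (c) in some $K_q$. Extend the resulting homomorphism to a character $\chi$ of $K$. Up to null sets, $X$ has the form $X_*$, and $Y=p'\cap\chi^{-1}(J)$ for a class $p'$ and an interval $J$. The complement of $\Sigma$ is $(p+p')\setminus\chi^{-1}(I+J)$, where $I+J\neq\T$. A character of infinite order is uniformly distributed on every class, so $g_z$ and $h_z$ have the required property.

If $\kappa\in\hat A\cap p$, then (M2) puts almost all of $\kappa+Y$ inside $\Sigma$. So $\chi(\kappa)+J\subseteq I+J$, whence $\chi(\kappa)\in I$. This gives (ii).
\end{proof}

For positions $y<w$, let $V(y,w)\subseteq K$ be the support of $h_w$ minus the support of $g_y$. By (M1),
\begin{equation}\label{holes}
f_{w-y}=0\text{ almost everywhere on }V(y,w),\quad\text{for almost all }y<w .
\end{equation}

\begin{lemma}\label{pair}
For almost all balanced $y<w$ with $b(y)>0$, $c(w)>0$ and $b(y)\geq b(w)$, we have $m(V(y,w))\geq1-\alpha$. Suppose that equality holds. Suppose also that $b(y)>b(w)$, or that neither $y$ nor $w$ is a mixed position of type \textup{(ii)}. Then $V(y,w)$ is a single class, up to a null set.
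\end{lemma}

\begin{proof}
Write $V=V(y,w)$. Note that $b(y)+c(w)\geq1-\alpha$, with strict inequality when $b(y)>b(w)$.

If neither position is mixed, then $b(y)=c(w)=1-\alpha$, and $V$ contains a translate of the support of $h_w$. So $m(V)\geq1-\alpha$. In case of equality, Proposition \ref{K56}(a) shows that $V$ is one coset of an open subgroup.

Now let $y$ be mixed, with modulus $q$ from Lemma \ref{mixed}. The case where $w$ is mixed is symmetric. Suppose the support of $h_w$ has relative measure $c_j>0$ in a class $j$ modulo $q$. By (\ref{noobs}) in $K_q$, the set $V$ has relative measure at least $\min\{1,c_j+qb(y)\}$ in the corresponding class. Summing over $j$,
\[
m(V)\geq\min\{1/q,\ b(y)+c(w)\}\geq1-\alpha ,
\]
and the first inequality is strict if more than one class $j$ occurs. Under either of the additional hypotheses, equality forces $m(V)=1/q$ with just one class occurring.
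\end{proof}

\subsection{Cuts and cells}
Call $t\in(0,1)$ a \emph{cut} if, for every $\eps>0$, $c$ has positive integral on $(t-\eps,t)$ and $b$ has positive integral on $(t,t+\eps)$. We also count $0$ and $1$ as cuts. By (\ref{signs}), $E$ vanishes at every cut. A \emph{cell} is a component of the complement in $[0,1]$ of the closure of the set of cuts.

\begin{lemma}\label{cell}
Let $(u,v)$ be a cell, of length $\ell$. Then $\int_0^\ell a=\alpha\ell$, and $a$ is nonincreasing on $(0,\ell)$ after modification on a null set. If $a$ is constant on $(0,\ell)$, then $E=0$ on $(u,v)$.

Suppose that $b$ and $c$ both have positive integral on the cell. Then there are $q\geq1$, $\tau\geq0$ and $b_*,c_*>0$ with $\tau+b_*+c_*=\ell$, and classes $p$, $p'$ modulo $q$, such that almost everywhere
\begin{align*}
g&=1_{[u,u+b_*]\times p'}\quad\text{and}\quad h=1_{[v-c_*,v]\times(p+p')}&&\text{on }(u,v)\times K,\\
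1-f&=1_{[\tau,\ell]\times p}&&\text{on }(0,\ell)\times K.
\end{align*}
\end{lemma}

\begin{proof}
We first show that inside the cell all the mass of $b$ precedes all the mass of $c$. Otherwise there is a $y\in(u,v)$ such that $c$ has positive integral on $(u,y)$, and $b$ has positive integral on $(y,y+\eps)$ for every $\eps>0$. Let $w\leq y$ be least such that $c=0$ almost everywhere on $(w,y)$. Let $y'\geq w$ be greatest such that $b=0$ almost everywhere on $(w,y')$. Then $u<w\leq y'\leq y$, and $E(w)\geq0\geq E(y')$ by (\ref{signs}). But $E'=1-\alpha>0$ on $(w,y')$. So $w=y'$, and this point is a cut, which is impossible.

Let $Y$ and $W$ be the supports of $g$ and $h$ in $(u,v)\times K$. Let $\Omega$ be the zero set of $f$ in $[0,\ell]\times K$. Since $E(u)=E(v)=0$, we have by (\ref{front})
\begin{equation}\label{squeeze}
m(Y)+m(W)\geq\int_u^v(b+c)=(1-\alpha)\ell\geq\int_0^\ell(1-a)\geq m(\Omega).
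\end{equation}

\noindent\emph{Case 1. $m(Y)>0$ and $m(W)>0$.}
The set $W-Y$ lies in $[0,\ell]\times K$ by the first paragraph, and almost all of it lies in $\Omega$ by (M1). Proposition \ref{K56}(b) forces equality throughout (\ref{squeeze}). So $g=1_Y$, $h=1_W$ and $1-f=1_{W-Y}$ on the relevant ranges. Each of $Y$ and $W$ is an interval times a class, to the same modulus $q$.

Thus $W-Y=[\tau,\ell']\times p$, a set of measure $(1-\alpha)\ell$. By (\ref{front}) this measure is at most $(1-\alpha)\ell'$, so $\ell'=\ell$. Hence $Y$ begins at $u$ and $W$ ends at $v$, which gives the stated formulas. If $a$ is constant on $(0,\ell)$, then $\tau=0$ and $b+c=1/q=1-\alpha$ on the cell, so $E=0$ there.

\smallskip
\noindent\emph{Case 2. $m(W)=0$.}
Since $v\in\mathcal W$, we have $v<1$, and $c$ has positive integral on $(v,v+\eps)$ for every $\eps>0$. By (M1) we can choose points $\omega_n\in\R\times K$, at positions $v+s_n$ with $s_n\downarrow0$, such that $f=0$ almost everywhere on $\omega_n-Y$. Passing to a subsequence, assume that $\omega_n\to\omega$. Then almost all of $\omega-Y$ lies in $\Omega$. So equality holds throughout (\ref{squeeze}), and $1-a(x)=b(v-x)$ for almost every $x\in(0,\ell)$.

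The vanishing of $f$ on $\omega_n-Y$ now gives $1-a(x+s_n)\geq1-a(x)$. By (\ref{mono}), $a$ is nonincreasing on $(0,\ell)$. Finally, $E'(v-x)=a(x)-\alpha$, so $E=0$ on the cell if $a$ is constant.

\smallskip
\noindent\emph{Case 3. $m(Y)=0$.}
Now $b$ has positive integral on $(u-\eps,u)$ for every $\eps>0$. Argue as in Case 2, using the sets $W-\upsilon_n$, where the $\upsilon_n$ are points of the support of $g$ whose positions increase to $u$. This time $1-a(x)=c(u+x)$.
\end{proof}

\section{The main argument}\label{argument}

Both theorems follow from the next proposition. Frames and the symbols $A_0$, $B_0$, $\alpha_0$, $\beta_0$ are as in the introduction.

\begin{proposition}\label{core}
Under \textup{(H1)--(H3)}, there is a standard frame for which one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha_0>0$, and there are $\xi\in{}^*\T$ and intervals $I$, $J\subseteq\T$ of lengths $\alpha_0$, $\beta_0$ with these properties. For every standard $j\geq1$, $N\|j\xi\|$ is unbounded. For $n=o(N)$ we have $\st(\xi n)\in I$ if $n\in A_0$, and $\st(\xi n)\in J$ if $n\in B_0$. The set $B_0$ meets every residue class with standard modulus.
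\item[(b)] $\alpha_0>0$, and there is an $M$ with $0<\st(M/N)\leq1$ such that $\st(n/M)\notin(\alpha_0,1)$ for $n\in A_0$, and $\st(n/M)\notin(\beta_0,1)$ for $n\in B_0$.
\item[(c)] $\alpha_0=0$, and for $M=\lfloor N/q\rfloor$ we have $A_0(M)=o(M)$ and $(A_0+B_0)(M)=\beta_0M+o(M)$.
\end{enumerate}
\end{proposition}

\subsection{When $E$ is not identically zero}
We prove (b). There is a cell on which $E$ does not vanish identically; let $\ell$ be its length. By Lemma \ref{cell}, $a$ is nonincreasing and nonconstant on $(0,\ell)$, with mean $\alpha$. Hence $\int_0^xa>\alpha x$ for $0<x<\ell$, and there is an $\alpha'>\alpha$ with $a\geq\alpha'$ near $0$. By Lemma \ref{cell} again, no cell is shorter than $\ell$. A longer cell would give $\int_0^\ell a>\alpha\ell$ by the same reasoning. So every cell has length $\ell$, and there are finitely many cells.

Suppose that the closure of the set of cuts contains an interval. There $E=0$, so almost every position in it is balanced. Almost none of these positions is mixed, by Lemma \ref{mixed}, because $\int f^0\geq\alpha'$. Both $b$ and $c$ have positive integral on every subinterval. So there is a set of positive measure of pairs $y<w$, as close together as we like, with $b(y)=c(w)=1-\alpha$. For these pairs, (\ref{holes}) gives $a(w-y)\leq\alpha$, a contradiction.

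The set of cuts is therefore finite, and equals $\{0,\ell,2\ell,\dots,1\}$. Both $b$ and $c$ have positive integral on each cell, by the definition of a cut and (\ref{front}). The second part of Lemma \ref{cell} applies to every cell. The data $q$, $\tau$, $p$ describe $f$, so they are the same for all cells, and $\tau>0$ because $a$ is not constant. From $(\ell-\tau)/q=(1-\alpha)\ell$ we get $\tau=\alpha_0\ell$.

Let $b_j$, $c_j$ be the values of $b_*$, $c_*$ on the cell $(j\ell,(j+1)\ell)$, so that $b_j+c_j=\ell-\tau$. Let $Y_j$ and $W_j$ be the supports of $g$ and $h$ over that cell.

We claim that $b_j\leq b_{j+1}$ whenever both are defined. By (M1), $f$ vanishes on $W_{j+1}-Y_j$, which is the product of $[2\ell-c_{j+1}-b_j,\ 2\ell]$ and a class modulo $q$. On the other hand $\int_0^\ell a=\alpha\ell$, so (\ref{front}) gives $\int_\ell^{2\ell}(1-a)\leq(\ell-\tau)/q$. Hence $\min\{\ell,\ c_{j+1}+b_j\}\leq\ell-\tau$. Since $\tau>0$, the claim follows.

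The $b_j$ have mean $\beta_0\ell$ by (\ref{signs}), and $b_0\geq\beta_0\ell$ by (\ref{front}). So $b_0=\beta_0\ell$.

It remains to pass from the model to individual integers, using (M2). Write $Y_0=[0,b_0]\times p'$ and $W_0=[\tau+b_0,\ell]\times(p+p')$.
\begin{itemize}
\item If $n\in A$ and $\pi(n)\in(\tau,\ell)\times p$, then $\pi(n)+Y_0$ meets $W_0$ in positive measure. This contradicts (M2).
\item If $n\in B$, $n=o(N)$ and $\iota(n)\notin p'$, then the translate by $\pi(n)$ of $\{f=1\}$ covers almost all of $W_0$. This also contradicts (M2). So by (H1), $B$ lies in the residue class $p'$.
\item If $n\in B$ and $\pi(n)\in(b_0,\ell)\times p'$, then $\pi(n)+([0,\tau]\times p)$ meets $W_0$ in positive measure, again contradicting (M2).
\end{itemize}
Thus (b) holds with $M=\ell N/q$ and the frame given by $q$, $p$, $p'$.

\subsection{When $E$ is identically zero}\label{zero}
Now almost every position is balanced, so $0\leq b\leq1-\alpha$.

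We claim that for almost every $x\in(0,1)$ there is a set of positive measure of $y\in(0,1-x)$ with
\begin{equation}\label{goodpair}
b(y)>0,\qquad c(y+x)>0,\qquad b(y)\geq b(y+x).
\end{equation}
If $b(y)>b(y+x)$ on a set of positive measure, that set will do. Otherwise $b(y)\leq b(y+x)$ almost everywhere. Integrating and using (\ref{front}) and (\ref{signs}), we find that $b(y)=b(y+x)$ almost everywhere, and that $x$ lies in
\[
T:=\Bigl\{t:\int_0^tb=\beta t\Bigr\}.
\]
We have $b=\beta$ almost everywhere on $T$. For almost every $x\in T$ the set $T\cap(x,1)$ has positive measure, and almost every $y$ with $y+x$ in this set satisfies (\ref{goodpair}). This proves the claim.

By Lemma \ref{pair} and (\ref{holes}), $a(x)\leq\alpha$ almost everywhere. With (\ref{front}) this gives
\begin{equation}\label{aconst}
a=\alpha\text{ almost everywhere on }(0,1).
\end{equation}
For almost all pairs satisfying (\ref{goodpair}), it follows that $m(V(y,y+x))=1-\alpha$ and that $1-f_x$ is the indicator of $V(y,y+x)$.

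\smallskip
\noindent\emph{Case 1. The mixed positions of type \textup{(ii)} have positive measure.}
We prove (a). Take $q$, $p$, $\chi$, $I$ and $X_*$ from Lemma \ref{mixed}. Then $f^0=1_{X_*}$ is not periodic.

We first show that $b=\beta$ almost everywhere. If not, then by (\ref{front}) and (\ref{signs}), $b$ is not equivalent to a nondecreasing function. By (\ref{mono}), for all small $x$ we have $b(y)>b(y+x)$ on a set of positive measure. By Lemma \ref{pair}, for almost every small $x$ the function $1-f_x$ is the indicator of a class modulo $1/(1-\alpha)$. Then $f^0$ is periodic, a contradiction. So $b=\beta$ and $c=\gamma$ almost everywhere.

Since $\hat A\subseteq X_*$ and $m(X_*)=\alpha$, (M3) and (\ref{aconst}) show that $f_z\to1_{X_*}$ in $L^1(K)$ as $z\to0$ outside a null set. By (M2), $1-h_z\geq f_z(\cdot-\kappa)$ for all $\kappa\in\hat B$. Hence
\[
m(X_*+F)\leq\alpha+\beta<1\quad\text{for every finite }F\subseteq\hat B .
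\]
The complement of $X_*$ lies in one class modulo $q$. So $\hat B$ lies in a single class $p'$, and by (H1) so does $B$. It also follows that the closed set $J:=\chi(\hat B)$ satisfies $m(I+J)\leq\alpha_0+\beta_0<1$.

By (M3) and (\ref{front}), $m(\hat B)\geq\beta$, so $m(J)\geq\beta_0$. Now
\[
m(I+J)=m(J)+\sum_U\min\{m(U),\alpha_0\},
\]
where $U$ runs over the components of $\T\setminus J$. One component is longer than $\alpha_0$, since $m(I+J)<1$. So it is the only component, and $J$ is an interval of length $\beta_0$. Moreover $\hat B$ is conull in $p'\cap\chi^{-1}(J)$, so it meets every subclass of $p'$.

Finally, $\chi(\iota(n))=\st(\theta n)$ for some $\theta\in\Lambda$ of infinite order. Conclusion (a) holds with $\xi$ a representative of $q\theta$, with the frame given by $q$, $p$, $p'$, and with translates of $I$ and $J$.

\smallskip
\noindent\emph{Case 2. Almost no position is mixed of type \textup{(ii)}.}
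We prove (c). By Lemma \ref{pair}, $q:=1/(1-\alpha)$ is an integer, and for almost every $x$ the function $1-f_x$ is the indicator of a class $p(x)$ modulo $q$.

Let $Y^*=\{b>0\}$ and $W^*=\{c>0\}$. Together these sets cover almost all of $(0,1)$. For almost every $w\in W^*$, (M2) shows that $h_w$ is supported in $p(w)+\kappa$ for every $\kappa\in\hat B$. So $\hat B$ lies in one class $p'$, and by (H1) so does $B$. Now (\ref{holes}) gives
\begin{equation}\label{same}
p(w-y)=p(w)\quad\text{for almost all }y\in Y^*,\ w\in W^*\text{ with }y<w .
\end{equation}

We show next that $p$ is constant near $0$. For some $\eps>0$, the interval $(\eps,1)$ contains arbitrarily short intervals $U$ with the following property: for all small $x>0$, the set $\{y\in U\cap Y^*:y+x\in U\cap W^*\}$ has positive measure. If $Y^*\cap W^*$ has positive measure, this follows from Steinhaus's theorem. Otherwise $1_{Y^*}$ is not equivalent to a nondecreasing function, by (\ref{front}). The same is then true on arbitrarily short subintervals of some $(\eps,1)$, and (\ref{mono}) gives the property.

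Put $Y_\eps=Y^*\cap(0,\eps)$, a set of positive measure. If $U$ is short enough, then $w-Y_\eps$ and $w'-Y_\eps$ meet in positive measure for all $w,w'\in U$. By (\ref{same}), $p$ has a constant value $p_0$ almost everywhere on $U\cap W^*$. Applying (\ref{same}) once more, $p=p_0$ almost everywhere on some interval $(0,s)$.

Let $W'=\{w\in W^*:p(w)\neq p_0\}$, and suppose that $m(W')>0$. For almost every $w\in W'$, (\ref{same}) gives $p\neq p_0$ almost everywhere on $w-(Y^*\cap(0,w))$. Almost every position where $p\neq p_0$ exceeds $s$ and lies in $W'\cup Y^*$. Hence
\[
m(Y^*\cap(0,w))\leq m(W'\cap(s,w))+m(Y^*\cap(s,w)).
\]
So $m(W'\cap(s,w))\geq m(Y^*\cap(0,s))>0$ for almost every $w\in W'$. Letting $w$ decrease to the essential infimum of $W'$ gives a contradiction.

Thus $p=p_0$ almost everywhere on $W^*$. By (\ref{goodpair}) and (\ref{same}), $p=p_0$ almost everywhere on $(0,1)$. So $f$ vanishes on the class $p_0$. Also $h$ is supported in the class $p_0+p'$, where its mean is $q\gamma=1-\beta_0$. This is (c), for the frame given by $q$, $p_0$, $p'$. The proof of Proposition \ref{core} is complete. \qed

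\subsection{Proof of Theorem \ref{main}}
Suppose first that (K), (R) or (N) holds. Then $\ld(A_0+B_0)\leq\alpha_0+\beta_0$. In (K) this is because $\theta(A_0+B_0)\subseteq I+J$. In (R) it is because the elements of $A_0+B_0$ up to $(1-\eps)M$ are at most $(\alpha_0+\beta_0+2\eps)M$. In (N) it is the hypothesis. The part of $A+B$ congruent to $r+r'$ modulo $q$ is $q(A_0+B_0)+r+r'$. Hence
\[
\ld(A+B)\leq\frac{q-1+\alpha_0+\beta_0}q=\alpha+\beta ,
\]
and (\ref{kneser}) gives equality.

Conversely, suppose that $\ld(A+B)=\alpha+\beta$. Choose an unbounded $N$ for which $(A+B)(N)/N$ has standard part $\alpha+\beta$. Then ${}^*\!A$ and ${}^*\!B$ satisfy (H1) and (H2). For (H3), apply Proposition \ref{gap} with
\[
L=w-y,\qquad Y=(B\cap[y,w])-y,\qquad Z=w-([y,w]\setminus D).
\]
So Proposition \ref{core} applies. Its conclusion (b) gives (R) by transfer. Its conclusion (c) gives $\ld(A_0+B_0)\leq\beta_0$, and hence (N), since $A_0\neq\varnothing$.

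Suppose that (a) holds, and let $\theta=\st\xi$. Then $\theta A_0\subseteq I$ and $\theta B_0\subseteq J$ for the standard sets $A_0$ and $B_0$. If $\theta$ is irrational, we have (K).

Suppose that $\theta$ is a nonzero rational. Both $A_0$ and $B_0$ meet every residue class, so $I$ and $J$ both contain the subgroup generated by $\theta$. Each then has length at least $\frac12$. This contradicts $\alpha_0+\beta_0=1-q\gamma<1$.

Finally, suppose that $\theta=0$. After a change of sign, $\xi=1/M$, where $M$ is unbounded and $M=o(N)$. Since $0\in I$, we have $I=[-e,\alpha_0-e]$ for some $0\leq e\leq\alpha_0$. Thus $A_0$ has at most $(\alpha_0-e)M+o(M)$ elements up to $(1-e)M$. Since $\ld(A_0)\geq\alpha_0$, we get $\alpha_0-e\geq\alpha_0(1-e)$, and so $e=0$. In the same way $J=[0,\beta_0]$. By transfer, (R) holds. \qed

\subsection{Proof of Theorem \ref{stable}}
Suppose that the theorem fails for some $\eps$. By transfer, it fails for an internal pair $(A,B)$ with $\eta$ infinitesimal. Let $\alpha$ and $\beta$ now denote the standard parts of the internal lower densities. By (\ref{kneser}), the internal lower density of $D=A+B$ has standard part $\alpha+\beta$. Every frame has $q\leq1/\eps$, so there are finitely many frames. Hence there is an $M_0\in{}^*\N$ such that no $M\geq M_0$ satisfies (S.1) or (S.2) for any frame.

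Choose $N$ such that $D(N)/N$ has standard part $\alpha+\beta$. Take it so large that each of the following is $o(N)$:
\begin{itemize}
\item $M_0$;
\item a threshold beyond which $A(n)/n$, $B(n)/n$ and $D(n)/n$ fall below their lower limits by at most an infinitesimal;
\item the constant of Proposition \ref{gap} for $A$ and some positive infinitesimal;
\item the least elements of $A$ and of $B$ in each residue class they meet, for all moduli up to some unbounded integer.
\end{itemize}
Then (H1)--(H3) hold, and Proposition \ref{core} applies.

Its conclusion (c) gives (S.2) at a scale beyond $M_0$. Its conclusion (b) gives (S.1) at the scale $\lfloor(1-\eps')M\rfloor$, with $\theta=1/M$, $I=[0,\alpha_0+\eps']$ and $J=[0,\beta_0+\eps']$, where $\eps'$ is a small standard number.

Under conclusion (a), the numbers $M_0$ and $1/\|j\xi\|$, for standard $j\geq1$, are all $o(N)$. By saturation there is an $M=o(N)$ such that they are all $o(M)$. By Weyl's criterion, the points $\xi n$ with $n\leq M$ are equidistributed in $\T$ up to infinitesimals. So (S.1) holds at the scale $M$, with $\theta=\xi$ and with $I$, $J$ slightly enlarged.

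In every case we have contradicted the choice of $M_0$. \qed

\section{When neither set meets every residue class}\label{last}

The hypothesis on $A$ is used in Step 3 of Proposition \ref{gap} and in (\ref{spread}). Proposition \ref{gap} is false without it, as $A=Y=Z=2\N$ with $L$ odd shows (after truncating $Y$ and $Z$ at $L$). There are then further cases of equality, such as the periodic pairs and the infinite quasi-periodic towers of \cite[\S4]{G14}. We expect that a full classification is obtained by adding the pairs in (R) to Griesmer's list, as one more possibility for the impure pieces of a quasi-periodic decomposition. We have not proved this.

\end{document}
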